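# Cluster algebras that differ from their upper cluster algebras, in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Li and Mills proved that a non-acyclic skew-symmetric cluster algebra $\mathcal A$ of rank 3 differs from its upper cluster algebra $\mathcal U$. We extend this to a class of exchange matrices of arbitrary rank, and we show that $\mathcal U$ is not even integral over $\mathcal A$. The result covers every non-acyclic skew-symmetrizable cluster algebra of rank 3, and decides whether $\mathcal A=\mathcal U$ for a density-one set of quivers in each rank. We also prove that a Markov subquiver forces $\mathcal A\ne\mathcal U$, whatever the rest of the quiver is.

## 1. Results

We work with cluster algebras of geometric type, as in [BFZ, LLM]. A seed consists of variables $x_1,\dots,x_m$ and an $m\times n$ integer matrix $\tilde B=(b_{ij})$ whose top $n\times n$ part $B$ is sign-skew-symmetric. The ground ring is $\mathbb Z[x_{n+1}^{\pm1},\dots,x_m^{\pm1}]$, with fraction field $K$. The frozen rows of $\tilde B$ are arbitrary in all the results of this section.

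For $i,j\le n$, put $a_{ij}=|b_{ij}|$ and write $i\to j$ if $b_{ij}>0$. We call $B$ *acyclic* if this digraph has no oriented cycle, and *mutation-cyclic* if no matrix in its mutation class is acyclic.

### Previous results

Berenstein, Fomin and Zelevinsky [BFZ] proved $\mathcal A=\mathcal U$ for coprime acyclic seeds. Muller [Mu1, Mu2] proved it for all locally acyclic cluster algebras, including the acyclic ones.

In the other direction, $\mathcal A\neq\mathcal U$ for the Markov quiver [BFZ], and for oriented triangles with three equal multiplicities $a\ge2$ and trivial coefficients [MM]. Lee, Li and Mills [LLM, Theorem 1.3] proved $\mathcal A\ne\mathcal U$ for every mutation-cyclic skew-symmetric matrix of rank 3. To my knowledge this is still the best result in rank 3.

The negative results I know in higher rank concern special families, such as once-punctured closed surfaces (Ladkani [La]) and the quiver $X_7$ (Mills [Mi]). One cannot simply pass from a subquiver to a larger quiver, because freezing variables need not be a localization of $\mathcal A$ [Mu1, Proposition 11.12].

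### New results

Write $\mathcal A\ll\mathcal U$ if some element of $\mathcal U$ is not integral over the $K$-algebra $K\mathcal A$. This implies $\mathcal A\ne\mathcal U$, even after localizing the ground ring and normalizing $\mathcal A$.

**Definition.** A sign-skew-symmetric matrix is *abundant* if $a_{ij}a_{ji}\ge4$ for all $i\neq j$. It is *reduced* if it is abundant and no single mutation decreases the absolute value of an entry.

**Theorem A.** Let $B$ be reduced, of any rank, and not necessarily skew-symmetrizable. Then $B$ is totally mutable, and:

1. if $B$ is acyclic, then $\mathcal A=\mathcal U$;
2. otherwise $\mathcal A\ll\mathcal U$.

Part 1 follows from [BFZ]. Part 2 is new, and it contains the theorem of Lee, Li and Mills:

**Corollary B.** A skew-symmetrizable cluster algebra of rank 3 satisfies $\mathcal A=\mathcal U$ if it has an acyclic seed, and $\mathcal A\ll\mathcal U$ otherwise.

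The next theorem restricts only one $3\times3$ submatrix.

**Theorem C.** Let $B$ be skew-symmetrizable, of any rank.

1. Suppose that in some seed three mutable indices, say $1,2,3$, span an oriented triangle with
$$a_{12}a_{21}=4,\qquad a_{13}a_{31}=a_{23}a_{32}\ge4 .$$
Then $\mathcal A\ll\mathcal U$. In particular, this holds for every quiver containing the Markov quiver as a full subquiver.
2. If $B$ has any mutation-cyclic principal $3\times3$ submatrix, then $\mathcal A$ is not locally acyclic.

**Corollary D.** Among the skew-symmetric $n\times n$ integer matrices with entries in $[-N,N]$, each given arbitrary frozen rows, let $p(n,N)$ be the proportion with $\mathcal A=\mathcal U$. Then
$$\lim_{N\to\infty}p(n,N)=\frac{n!}{2^{n(n-1)/2}}\quad\text{for every }n,\qquad \lim_{n\to\infty}p(n,N)=0\quad\text{for every }N\ge1 .$$

Section 7 also shows that Mills' conjecture on reddening sequences holds for almost all quivers in both limits.

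### Method

We find a valuation that is nonnegative on every cluster variable, and use it to detect an element of $\mathcal U$. Valuations were used to study rank 3 in [BFZ], and gradings in [LLM]. The matrix part of Proposition 2 adapts the growth arguments of [BBH] and Warkentin's forks [W]. The recursion in Lemma 3 is modelled on the greedy elements of [LLZ].

## 2. Two tools

### Valuations

Given $v\in\mathbb R^n$, assign weight $v_i$ to $x_i$ for $i\le n$, and weight $0$ to the frozen variables. The least weight of a monomial in a Laurent polynomial defines a valuation of the ambient field, also denoted $v$. Put
$$\mathrm{In}_k=\sum_{i\to k}v_ia_{ik},\qquad \mathrm{Out}_k=\sum_{k\to i}v_ia_{ik},\qquad T_k=\min(\mathrm{In}_k,\mathrm{Out}_k).$$

Cluster variables are ratios of polynomials with positive coefficients, so lowest terms cannot cancel in an exchange relation. Hence, in any seed, mutation at $k$ changes the vector of valuations of the cluster by
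$$v_k'=T_k-v_k,\qquad v_i'=v_i\quad(i\ne k).\tag{1}$$
In particular, the valuations of cluster variables do not depend on the frozen rows.

### Membership in $\mathcal U$

Let $y_1,\dots,y_n$ be indeterminates, and put
$$S=\mathbb Z[x_1^{\pm1},\dots,x_n^{\pm1},y_1^{\pm1},\dots,y_n^{\pm1}],\qquad \hat y_k=y_k\prod_{i\le n}x_i^{b_{ik}}.$$
Let $S_k\subset S$ be the subring of elements in which, for every $d>0$, the coefficient of $x_k^{-d}$ is divisible by $(1+\hat y_k)^d$. Let $\pi$ be the substitution $y_k\mapsto\prod_{i>n}x_i^{b_{ik}}$.

**Lemma 1.** If $B$ is totally mutable and $\varphi\in S_1\cap\dots\cap S_n$, then $\pi(\varphi)\in\mathcal U$.

*Proof.* We follow [LLM, §3]. Append an identity matrix below $\tilde B$, with new frozen variables $q_1,\dots,q_n$, and substitute $y_k\mapsto q_k\pi(y_k)$. Then $(1+\hat y_k)/x_k$ becomes $x_k'$ divided by a monomial not involving $x_k$. So the image of $\varphi$ is Laurent in the initial seed and in its $n$ neighbours.

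The enlarged matrix has full rank, so this image is Laurent in every seed [BFZ, Corollary 1.9]. Setting all $q_k=1$ sends each cluster to the corresponding cluster of $\mathcal A$. ∎

## 3. Valuations grow away from a reduced seed

Call an index $k$ *good* for $(B,v)$ if:

- **(G1)** $2a_{ij}\le a_{ik}a_{kj}$ for all ordered pairs $(i,j)$ such that $\{i,j,k\}$ spans an oriented triangle;
- **(G2)** $T_k\ge2v_k$.

In an oriented triangle, mutation at $k$ replaces $a_{ij}$ by $|a_{ik}a_{kj}-a_{ij}|$. No other entry can decrease in absolute value. Thus an abundant matrix is reduced exactly when (G1) holds for every $k$.

**Proposition 2.** Let $B$ be reduced, and let $v\in\mathbb R_{\ge0}^n$ satisfy (G2) for every $k$. Mutate $(B,v)$, using (1), along any sequence with no two consecutive indices equal. Then every matrix obtained is abundant, and $v_k'\ge v_k$ at every step.

In particular, $B$ is totally mutable and $v$ is nonnegative on all cluster variables.

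*Proof.* Say that $(B,v)$ *points away from $h$* if $B$ is abundant, $v\ge0$, and the following hold.

- **(E1)** Every $r\ne h$ is good.
- **(E2)** If $i\to h\to j$, then $j\to i$.
- **(E3)** If $h\to r$, then $\mathrm{Out}_r-v_r\ge\frac12a_{hr}(v_h+\mathrm{In}_h-T_h)$. If $r\to h$, the same inequality holds with In and Out exchanged.

Suppose that $(B,v)$ is the initial pair, or that it points away from some $h\ne k$. We show that $(B',v')=\mu_k(B,v)$ points away from $k$. Since $k$ is good, we have $v'_k\ge v_k\ge 0$, so the proposition then follows by induction.

**Step 1: the matrix.** Call the in-neighbours and the out-neighbours of $k$ its two *sides*. Entries within one side do not change. If $i\to k\to j$ in $B$, then (G1) gives
$$b'_{ij}=a_{ik}a_{kj}+b_{ij}\ge\tfrac12a_{ik}a_{kj},\qquad -b'_{ji}=a_{jk}a_{ki}-b_{ji}\ge\tfrac12a_{jk}a_{ki}.\tag{2}$$
So $B'$ is abundant and satisfies (E2) at $k$.

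Fix $r\ne k$. We check (G1) at $r$ in $B'$. For an oriented triangle $\{r,k,j\}$, the indices $r,j$ lie on opposite sides of $k$, and (2) gives
$$a'_{kr}a'_{rj}\ge\tfrac12a_{kr}a_{rk}a_{kj}\ge2a'_{kj},\qquad a'_{jr}a'_{rk}\ge\tfrac12a_{jk}a_{kr}a_{rk}\ge 2a'_{jk}.$$

An oriented triangle of $B'$ avoiding $k$ lies within one side, because all arrows between the sides point the same way. It is therefore unchanged from $B$, and (G1) is inherited if $r\neq h$.

Such a triangle cannot contain $h$. Indeed, suppose it is $h\to i\to j\to h$. In $B$, condition (E2) shows that $h\to k$ implies $k\to j$, and that $k\to h$ implies $i\to k$. In either case the triangle meets both sides.

**Step 2: the valuation.** Fix $r\ne k$. Our conditions are symmetric under $B\mapsto-B$, so assume $r\to k$ in $B$. Put
$$P=\sum_{j:\ k\to j\to r}v_ja_{jr},\qquad \Delta=a_{kr}(\mathrm{Out}_k-v_k).$$
Then $P\le\mathrm{In}_r$, and the equalities in (2) give
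$$\mathrm{In}'_r=\mathrm{In}_r-P+a_{kr}v'_k,\qquad \mathrm{Out}'_r=\mathrm{Out}_r-P+\Delta.$$
Also $v'_k+\mathrm{In}'_k-T'_k=\mathrm{Out}_k-v_k$. So (G2) and (E3) at $r$ amount to
$$\mathrm{In}'_r\ge2v_r,\qquad \mathrm{Out}'_r\ge2v_r,\qquad \mathrm{Out}'_r\ge v_r+\Delta/2.\tag{3}$$

If $T_k=\mathrm{In}_k$, then $v'_k\ge\frac12\mathrm{In}_k\ge\frac12a_{rk}v_r$, so $\mathrm{In}'_r\ge a_{kr}v'_k\ge2v_r$. When proving the first inequality of (3), we may therefore assume $T_k=\mathrm{Out}_k$. In that case
$$\mathrm{In}'_r=\mathrm{In}_r-P+\Delta.$$

*Case 1: $r$ is good for $(B,v)$.* By (G1) at $k$,
$$P\le\tfrac12a_{kr}\mathrm{Out}_k=\tfrac12(\Delta+a_{kr}v_k).$$
By (G2) at $k$, we have $a_{kr}v_k\le\Delta$, hence $P\le\Delta$. Together with (G2) at $r$, this gives the first two inequalities of (3). Since also $a_{kr}v_k\le\mathrm{Out}_r$, we get
$$\mathrm{Out}'_r\ge\tfrac12(\mathrm{Out}_r+\Delta)\ge v_r+\Delta/2.$$

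*Case 2: $r=h$.* Apply (E3) to the arrow $h\to k$ and multiply by $a_{kr}$. Abundance gives
$$\Delta\ge2(v_r+\mathrm{In}_r-T_r)\ge2v_r.$$
The first inequality of (3) follows because $P\le \mathrm{In}_r$. The other two follow from
$$\mathrm{Out}'_r\ge\mathrm{Out}_r-\mathrm{In}_r+\Delta\ge(\mathrm{Out}_r-T_r)+v_r+\Delta/2\ge v_r+\Delta/2\ge2v_r.\qquad∎$$

## 4. Proofs of Theorem A and Corollary B

Suppose that $1,2,3$ span an oriented triangle whose $3\times3$ submatrix is reduced. Put
$$c=a_{12},\qquad c'=a_{21},\qquad e=a_{31},\qquad f=a_{32}.$$
By (G1),
$$ce\ge2f,\qquad c'f\ge2e.\tag{4}$$
We use the weights
$$v=(e,f,2,0,\dots,0).\tag{5}$$
They satisfy (G2) for every $k$. This is clear for $k\ge4$, and
$$T_1=\min(c'f,2e)=2e,\qquad T_2=\min(ce,2f)=2f,\qquad T_3=\min(a_{31}a_{13},a_{32}a_{23})\ge4 .$$

**Lemma 3.** There is an element $Y\in S_1\cap S_2$, involving no negative power of $x_3$, of the form
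$$Y=\sum_{i,j\ge0}\gamma_{ij}\,u_1^iu_2^j\;x_1^{cj-f}x_2^{c'i-e}x_3^{ef-ei-fj},\qquad\gamma_{ij}\in\mathbb Z,\quad\gamma_{00}=1.$$
Here $u_1,u_2$ are Laurent monomials in $x_4,\dots,x_n,y_1,\dots,y_n$.

*Proof.* The triangle is oriented, so for suitable signs we can write
$$Z_1=\hat y_1^{\pm1}=u_1x_2^{c'}x_3^{-e},\qquad Z_2=\hat y_2^{\pm1}=u_2x_1^{c}x_3^{-f}.$$
Then $Y=x_1^{-f}x_2^{-e}x_3^{ef}\sum\gamma_{ij}Z_1^iZ_2^j$.

Write $[a]_+=\max(a,0)$. Starting from $\gamma_{00}=1$, define the integers $\gamma_{ij}$ by induction on $i+j$:

- If $ei=fj>0$, put $\gamma_{ij}=0$.
- If $ei>fj$, choose $\gamma_{ij}$ so that $X^i$ has coefficient zero in the power series $(1+X)^{-[f-cj]_+}\sum_l\gamma_{lj}X^l$.
- If $ei<fj$, choose $\gamma_{ij}$ so that $X^j$ has coefficient zero in $(1+X)^{-[e-c'i]_+}\sum_l\gamma_{il}X^l$.

By construction,
$$\begin{aligned}
\sum_i\gamma_{ij}X^i&=(1+X)^{[f-cj]_+}\cdot(\text{a polynomial of degree}\le fj/e),\\
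\sum_j\gamma_{ij}X^j&=(1+X)^{[e-c'i]_+}\cdot(\text{a polynomial of degree}\le ei/f).
\end{aligned}\tag{6}$$

Suppose $\gamma_{ij}\neq0$. We claim that $ei+fj\le ef$. If $cj\le f$, then (6) and (4) give
$$ei\le e(f-cj)+fj\le ef-fj.$$
The case $c'i\le e$ is symmetric. If neither holds, (6) forces $ei=fj>0$, so $\gamma_{ij}=0$, a contradiction.

Thus the sum is finite and has no negative power of $x_3$. The divisibilities in (6) say that $Y\in S_1\cap S_2$. ∎

The term of $Y$ indexed by $(i,j)$ has weight
$$i(c'f-2e)+j(ce-2f)\ge0.\tag{7}$$
Distinct terms have distinct exponents of $(x_1,x_2)$, so no terms cancel under $\pi$.

**Proof of Theorem A.** Total mutability follows from Proposition 2 with $v=0$.

No two columns of $B$ are proportional, since their zero entries are in different positions. So the seed is coprime. A cluster algebra with a coprime acyclic seed equals its upper cluster algebra [BFZ, Corollary 1.19]. This gives part 1.

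Now suppose that $B$ is not acyclic. Its digraph is a tournament, so it contains an oriented triangle, say on $1,2,3$. Use the weights (5).

Let $L=\mathbb Q(x_4,\dots,x_m)$, and let $\mathcal O$ be the ring of elements of $L[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}]$ with $v\ge0$. Taking the part of weight zero is an $L$-algebra homomorphism $\rho:\mathcal O\to\mathcal O$. By the Laurent phenomenon [FZ1] and Proposition 2, we have $K\mathcal A\subset\mathcal O$.

We claim that $\rho(z)\in L$ for every cluster variable $z$. This holds in the initial seed. Proceed along a mutation sequence with no two consecutive indices equal, and consider an exchange relation $zz'=M_1+M_2$ producing $z'$.

- If $v(z')>0$, then $\rho(z')=0$.
- If $v(z')=0$, then $v(z)=0$ by Proposition 2. So $\rho(z)\ne0$, and $\rho(z')=\rho(M_1+M_2)/\rho(z)\in L$.

Hence $\rho(K\mathcal A)\subset L$.

By Lemmas 1 and 3, the element $(x_4\cdots x_n)^\ell\,\pi(Y)$ lies in $\mathcal U$ for large $\ell$. By (7), it lies in $\mathcal O$, and its image under $\rho$ contains $x_1^{-f}x_2^{-e}x_3^{ef}$ with nonzero coefficient. That image is a nonconstant Laurent polynomial, hence transcendental over $L$. So the element is not integral over $K\mathcal A$. ∎

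For skew-symmetrizable $B$, choose positive integers $d_i$ with $d_ib_{ij}=-d_jb_{ji}$, and put $\sigma_{ij}=\sqrt{a_{ij}a_{ji}}$. Then $a_{ij}=\sigma_{ij}\sqrt{d_j/d_i}$, so the inequality in (G1) becomes
$$2\sigma_{ij}\le\sigma_{ik}\sigma_{kj}.\tag{8}$$

**Proof of Corollary B.** The acyclic case is [Mu2]. Otherwise every matrix in the mutation class is an oriented triangle. Choose one minimizing the integer $\sigma_{12}^2+\sigma_{13}^2+\sigma_{23}^2$.

Mutation at $k$ reverses the two arrows at $k$, so it must reverse the third arrow too. Thus $\sigma'_{ij}=\sigma_{ik}\sigma_{kj}-\sigma_{ij}$, and minimality gives (8) for every $k$. Multiplying two of these inequalities gives $\sigma_{ij}^2\ge4$ for each pair. The matrix is therefore reduced, and Theorem A applies. ∎

## 5. From a submatrix to the whole matrix

In this section $B$ is any skew-symmetrizable matrix, with principal coefficients $y_1,\dots,y_n$ at the initial seed.

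For a seed $t$, let $\Gamma_t\cong\mathbb Z^{2n}$ be the multiplicative group generated by its cluster $x_{1;t},\dots,x_{n;t}$ and the $y_j$. Let $\hat y_{k;t}\in\Gamma_t$ have the $k$th column of $\tilde B_t$ as its exponent vector. The exchange relation for $t'=\mu_kt$ reads
$$x_{k;t}\,x_{k;t'}=M(1+\hat y_{k;t}),$$
where $M,\hat y_{k;t}\in\Gamma_t$ do not involve $x_{k;t}$. We use two standard facts.

**(P1)** Each $\hat y_{k;t}$ is a rational function of $\hat y_1,\dots,\hat y_n$. Each cluster variable is a Laurent monomial in $x_1,\dots,x_n$ times a polynomial in $\hat y_1,\dots,\hat y_n$ [FZ4, Proposition 3.9 and Corollary 6.3].

**(P2)** There is a Poisson bracket, log-canonical in the initial variables, such that for every seed $t$ and every $z\in\Gamma_t$,
$$\{\hat y_{k;t},z\}=d_k\,\beta\,\hat y_{k;t}\,z,$$
where $\beta$ is the exponent of $x_{k;t}$ in $z$. In particular, $\hat y_{k;t}\ne1$.

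Fact (P2) is the mutation invariance of the compatibility relation $\tilde B^T\Lambda=(D\ \ 0)$; see [GSV] and [BZ, §3]. One takes $D=\operatorname{diag}(d_i)$ and $\Lambda=\begin{pmatrix}0&-D\\D&-DB\end{pmatrix}$.

Fix $I\subset\{1,\dots,n\}$. An *$I$-seed* is a seed reached from the initial one by mutations in $I$. Its cluster variables do not involve the $y_j$ with $j\notin I$.

Choose real numbers $w_j$, for $j\notin I$, that are linearly independent over $\mathbb Q$. Their signs are arbitrary. Give $y_j$ weight $w_j$ for $j\notin I$, and give all other initial variables weight $0$. Let $\nu$ be the resulting valuation. Let $\operatorname{in}(\varphi)$ be the lowest-weight part of a Laurent polynomial $\varphi$, extended multiplicatively to nonzero rational functions.

**Theorem 4.** For every seed $t$ there is an $I$-seed $\tau$ with $\operatorname{in}(\Gamma_t)=\Gamma_\tau$. Moreover, each $\operatorname{in}(x_{j;t})$ has nonnegative exponents in the variables $x_{i;\tau}$ with $i\in I$.

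When all $w_j>0$, taking initial forms of cluster variables is Qin's freezing operator, which is known to preserve localized cluster monomials [Q]. Faces of Newton polytopes of $F$-polynomials are also studied in [Fe, LP]. We need weights of mixed signs, and we give a direct proof.

*Proof.* We begin with three observations.

**(a)** Suppose that the initial forms of the $2n$ generators of $\Gamma_s$ are algebraically independent, for some seed $s$. Then $\operatorname{in}(z)\in\mathbb Z[\operatorname{in}(\Gamma_s)]$ for every cluster variable $z$. Indeed, expand $z$ as a Laurent polynomial in $s$; the initial forms of the terms of least valuation cannot cancel. This applies to every $I$-seed $s$, because $\operatorname{in}$ fixes $\Gamma_s$ pointwise.

**(b)** Let $z_1,z_2,\dots$ be algebraically independent, and let $z_1z_1'$ be a sum of two distinct Laurent monomials in $z_2,z_3,\dots$. If a Laurent monomial in the $z_i$ is a Laurent polynomial in $z_1',z_2,\dots$, then its exponent of $z_1$ is nonnegative. This holds because the binomial is not a unit.

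**(c)** If $\{\varphi,\psi\}=\lambda\varphi\psi$ for a constant $\lambda$, then the same relation holds for $\operatorname{in}\varphi$ and $\operatorname{in}\psi$. To see this, let $\theta_a$ be the derivations $x_i\partial/\partial x_i$ and $y_i\partial/\partial y_i$. Then
$$\frac{\{\varphi,\psi\}}{\varphi\psi}=\sum_{a,b}\Lambda_{ab}\frac{\theta_a\varphi}{\varphi}\frac{\theta_b\psi}{\psi}.$$
Here $\theta_a\varphi/\varphi$ is the weight-zero element $\theta_a(\operatorname{in}\varphi)/\operatorname{in}\varphi$ plus an element of positive valuation, and likewise for $\psi$. Compare the parts of weight zero.

Now suppose that $\operatorname{in}(\Gamma_t)=\Gamma_\tau$, as holds for the initial seed. Put $\xi_j=\operatorname{in}(x_{j;t})$. The $\xi_j$ and $y_j$ form a basis of $\Gamma_\tau$, so they are algebraically independent. Modulo Laurent monomials in $y$, write
$$\xi_j\equiv\prod_i x_{i;\tau}^{\alpha_{ij}},\qquad x_{i;\tau}\equiv\prod_j\xi_j^{\beta_{ji}},$$
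where $\alpha$ and $\beta$ are mutually inverse integer matrices. By (a) for the seed $\mu_i\tau$, and by (b),
$$\alpha_{ij}\ge0\qquad\text{for all }i\in I\text{ and all }j.\tag{9}$$
So the second assertion of the theorem follows from the first. It remains to prove the first assertion for $t'=\mu_kt$.

Let $H$ be the group generated by $y_1,\dots,y_n$ and the $\xi_j$ with $j\ne k$. Put
$$\xi'_k=\operatorname{in}(x_{k;t'}),\qquad \eta=\operatorname{in}(\hat y_{k;t})\in H\setminus\{1\}.$$
If $\nu(\hat y_{k;t})\ne0$, then $\operatorname{in}(1+\hat y_{k;t})$ is $1$ or $\eta$. So $\xi_k'\in\xi_k^{-1}H$, and $\operatorname{in}(\Gamma_{t'})=\Gamma_\tau$.

Assume from now on that $\nu(\hat y_{k;t})=0$. Then
$$\xi_k\xi_k'=\operatorname{in}(M)(1+\eta),$$
so (a) applies to $t'$. Applying (a) and (b) to the cluster variables $x_{i;\tau}$ gives $\beta_{ki}\ge0$ for all $i$.

*We claim that $\beta_{ki}=0$ for $i\notin I$.* By (P1), write $\hat y_{k;t}$ as a quotient of two polynomials in the $\hat y_l$. The $w_j$ are linearly independent, so the initial form of each polynomial is a monomial in the $\hat y_j$, $j\notin I$, times a polynomial in the $\hat y_l$, $l\in I$. The two monomials agree because $\nu(\hat y_{k;t})=0$. Thus
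$$\eta\in\mathbb Q(\hat y_l:l\in I).$$
By (P2) in the initial seed, $\{\eta,x_i\}=0$ for $i\notin I$. On the other hand, $x_i=x_{i;\tau}$ is the initial form of an element of $\Gamma_t$ in which $x_{k;t}$ has exponent $\beta_{ki}$. So (P2) and (c) give $\{\eta,x_i\}=d_k\beta_{ki}\eta x_i$. This proves the claim.

Consequently
$$\sum_{i\in I}\beta_{ki}\alpha_{ij}=\delta_{kj}\qquad\text{for all }j.$$
By (9), this expresses a standard basis vector as a nonnegative integer combination of nonzero nonnegative integer vectors. Hence there is an $i\in I$ such that
$$\beta_{kl}=\delta_{il}\ \text{ for all }l,\qquad \alpha_{ij}=\delta_{kj}\ \text{ for all }j.$$
It follows that $\xi_k\in x_{i;\tau}H$, and that $H$ is also generated by $y_1,\dots,y_n$ and the $x_{l;\tau}$ with $l\ne i$.

Let $\tau'=\mu_i\tau$. The two exchange relations show that $\varepsilon=\xi'_k/x_{i;\tau'}$ is a ratio of elements of $\mathbb Z[H]$ with positive coefficients.

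By (a) for $\tau'$, we have $\xi'_k\in\mathbb Z[H][x_{i;\tau'}^{\pm1}]$, so $\varepsilon\in\mathbb Z[H]$. By (a) for $t'$, we have $x_{i;\tau'}\in\mathbb Z[H][(\xi'_k)^{\pm1}]$, so $\varepsilon^{-1}\in\mathbb Z[H]$. The units of $\mathbb Z[H]$ are $\pm H$, and positivity gives $\varepsilon\in H$. Therefore $\operatorname{in}(\Gamma_{t'})=\Gamma_{\tau'}$. ∎

**Corollary 5.** Let $v\in\mathbb R^n$ be supported on $I$, with $\mathrm{In}_k=\mathrm{Out}_k$ for all $k\in I$. If $v$ is nonnegative on the cluster variables of all $I$-seeds, then it is nonnegative on all cluster variables. This holds for arbitrary frozen rows.

*Proof.* By (1), we may use principal coefficients. Write a cluster variable as $z=x^gF(\hat y)$, using (P1).

We have $v(\hat y_k)=0$ for $k\in I$. So a term $x^g\prod_j\hat y_j^{\,r_j}$ of $z$ has $v$-weight $v(x^g)+\sum_{j\notin I}r_jv(\hat y_j)$, while its $\nu$-weight is $\sum_{j\notin I}r_jw_j$.

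There are finitely many terms. Choose the $w_j$ so close to the $v(\hat y_j)$ that every term of least $\nu$-weight also has least $v$-weight. Then $v(z)=v(\operatorname{in}z)$, which is nonnegative by Theorem 4. ∎

## 6. Proof of Theorem C

**Part 1.** Take the given seed as the initial seed, and let $I=\{1,2,3\}$. We have $\sigma_{12}=2$ and $\sigma_{13}=\sigma_{23}\ge2$, so the triangle is reduced by (8). Use the notation of Section 4 and the weights (5).

Since $cc'=4$, both inequalities in (4) are equalities. Together with $a_{13}a_{31}=a_{23}a_{32}$, this gives $\mathrm{In}_k=\mathrm{Out}_k$ for $k\in I$. Proposition 2, applied to the $3\times3$ submatrix, shows that $v$ is nonnegative on the cluster variables of all $I$-seeds.

By Corollary 5, $v$ is nonnegative on $K\mathcal A$, and hence on every element of the ambient field integral over $K\mathcal A$. It remains to find an element of $\mathcal U$ with negative valuation.

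By (7), the element $Y$ of Lemma 3 is homogeneous of weight $0$. Put
$$R=\mathbb Z[x_4^{\pm1},\dots,x_n^{\pm1},y_1^{\pm1},\dots,y_n^{\pm1}],$$
and let $\zeta$ generate the group of weight-zero Laurent monomials in $x_1,x_2$. Then
$$Y_0:=Y|_{x_3=0}\in R[\zeta^{\pm1}],\qquad \hat y_3=u_3\zeta^{\,r},$$
where $u_3$ is a unit of $R$ and $r\ne0$.

The ring $R[\zeta^{\pm1}]/(1+\hat y_3)$ is therefore a finite $R$-module. So there is a monic polynomial $\Phi$ over $R$ such that $1+\hat y_3$ divides $\Phi(Y_0)$. Define
$$W=\Phi(Y)/x_3 .$$

The only negative power of $x_3$ that can occur in $W$ is $x_3^{-1}$, and its coefficient is $\Phi(Y_0)$. Thus $W\in S_3$. Also $W\in S_1\cap S_2$, since this ring contains $R$, $Y$ and $x_3^{-1}$. By Lemma 1,
$$(x_4\cdots x_n)^\ell\,\pi(W)\in\mathcal U\qquad\text{for large }\ell.$$

This element is nonzero, because $\pi(\Phi)$ is monic and $\pi(Y)$ is transcendental over $\mathbb Q(x_4,\dots,x_m)$. It is homogeneous of weight $-2$. Hence $\mathcal A\ll\mathcal U$.

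**Part 2.** Let $I$ index the submatrix. By the proof of Corollary B, after mutations in $I$ we may assume that it is a reduced oriented triangle. Put $v_i=\sqrt{d_i}\,\sigma_{jk}$ for $\{i,j,k\}=I$, and put $v=0$ outside $I$. By (8), for $k\in I$,
$$\mathrm{In}_k=\mathrm{Out}_k=\sqrt{d_k}\,\sigma_{ik}\sigma_{jk}\ge2v_k.$$
Proposition 2 and Corollary 5 show that $v\ge0$ on $\mathcal A$. So $\mathfrak p=\{z\in\mathcal A:v(z)>0\}$ is a prime ideal.

Suppose that $\mathcal A$ is locally acyclic. By definition [Mu1], $\mathfrak p$ then survives in some acyclic cluster localization. So there is a seed that becomes acyclic after freezing some cluster variables not in $\mathfrak p$.

In that seed, the indices of positive valuation span an acyclic digraph. There is at least one such index, since otherwise (1) would give $v=0$ in every seed. A source $k$ of this digraph has $\mathrm{In}_k=0$, so $v_k'=-v_k<0$. This is a contradiction. ∎

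## 7. Almost all quivers

**Proof of Corollary D.** Fix $n$ and let $N\ge2$. If $a_{ij}\ge\sqrt{2N}$ for all $i\neq j$, then $B$ is abundant and $a_{ik}a_{kj}\ge2N\ge2a_{ij}$, so $B$ is reduced. This condition fails with probability $O(n^2/\sqrt N)$.

Conditional on it, the digraph of $B$ is a uniformly random tournament. Exactly $n!$ of the $2^{n(n-1)/2}$ tournaments are acyclic. Theorem A gives the first limit.

For the second limit, consider the quiver on six vertices $i,i^*$, for $i\in\mathbb Z/3$, with single arrows
$$i\to i+1,\qquad i\to i^*\to i+1.$$
Mutating at the three starred vertices produces the Markov quiver on the unstarred ones.

Choose $\lfloor n/6\rfloor$ disjoint sets of six indices. Independently, each spans this quiver with probability at least $(2N+1)^{-15}$. By Theorem C,
$$p(n,N)\le\bigl(1-(2N+1)^{-15}\bigr)^{\lfloor n/6\rfloor}\longrightarrow0.\qquad∎$$

Mills [Mi, Conjecture 2] conjectured that the following are equivalent for a quiver with principal coefficients:

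1. it has a reddening sequence;
2. $\mathcal A=\mathcal U$ over some localization of the ground ring;
3. $\mathcal A$ is locally acyclic over some localization of the ground ring.

**Corollary 6.** The conjecture holds for every quiver covered by Theorem A or Theorem C(1). It therefore holds with probability tending to $1$ in both limits of Corollary D.

*Proof.* All three conditions hold for acyclic quivers. In the remaining cases $\mathcal A\ll\mathcal U$, so condition 2 fails. Then condition 3 fails by [Mu2].

The existence of a reddening sequence is mutation invariant [Mu3], so we may start at the seed where the weights (5) were defined. A reddening sequence ends at a seed whose $g$-vectors are the negatives of the standard basis vectors [BDP, NZ]. Since $F$-polynomials have constant term $1$ [DWZ], some cluster variable would contain the monomial $x_1^{-1}$. Its valuation would be negative, which we have shown to be impossible. ∎

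**What is not proved.** I do not know whether every mutation-cyclic $3\times3$ submatrix forces $\mathcal A\ne\mathcal U$ inside an arbitrary larger matrix. Theorem A proves this when the larger matrix is reduced, and Theorem C(1) proves it for the triangles listed there. For the other cases, Theorem C(2) rules out only local acyclicity.
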